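\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{problem}[thm]{Problem}
\newcommand{\ro}[1]{\overrightarrow{r_{#1}}}
\newcommand{\rd}[1]{\overleftrightarrow{r_{#1}}}
\newcommand{\rev}{^{\mathrm{rev}}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Multicolor Ramsey numbers of sparse digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For an acyclic digraph $H$, let $\ro k(H)$ be the smallest order that forces a monochromatic copy of $H$ in a tournament whose edges are colored with $k$ colors. Fox, He, and Wigderson asked how large $\ro k(H)$ can be when $H$ has $n$ vertices and bounded degree. The answer was known to lie between $2^{(\log n)^{k-o(1)}}$ and $2^{O((\log n)^{2k})}$. We determine the exponent: for all fixed $k\ge2$ and $\Delta\ge3$, the largest value of $\ro k(H)$ over acyclic digraphs with $n$ vertices and maximum degree at most $\Delta$ is
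\[
2^{(\log n)^{k+o(1)}}.
\]
We also determine it for digraphs of degeneracy at most $d\ge 3$, where the answer turns out to be $2^{(\log n)^{k+1+o(1)}}$, and we prove analogous results for colorings of complete digraphs.

The main ingredient is a theorem about arbitrary host digraphs. If $H$ has bounded in-degree, then every large $H$-free digraph contains two vertex sets, each a $2^{-(\log n)^{1+o(1)}}$ fraction of the whole, with almost no edges between them in either direction.
\end{abstract}

\section{Introduction}

Sparse undirected graphs have small Ramsey numbers. As predicted by Burr and Erd\H os \cite{BE}, the Ramsey number of a graph is linear in its order if its maximum degree is bounded \cite{CRST}, and even if only its degeneracy is bounded \cite{Lee}. Recall that a graph is \emph{$d$-degenerate} if its vertices can be listed so that each has at most $d$ earlier neighbors.

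The directed theory is quite different. The \emph{oriented Ramsey number} $\ro k(H)$ of an acyclic digraph $H$ is the smallest $N$ for which every tournament on $N$ vertices, with its edges colored in $k$ colors, has a monochromatic copy of $H$. The degree and degeneracy of $H$ are those of its underlying graph. In response to a question of Buci\'c, Letzter, and Sudakov \cite{BLS}, Fox, He, and Wigderson \cite{FHW} showed that bounded degree does not make $\ro1(H)$ linear, and does not even make $\ro 2(H)$ polynomial. Write $\ro k(n,\Delta)$ for the maximum of $\ro k(H)$ over acyclic digraphs with $n$ vertices and maximum degree at most $\Delta$. For $k\ge2$ and $\Delta\ge3$, they proved that
\[
\Omega\left(\frac{(\log n)^2}{\log\log n}\right)\le\log \ro k(n,\Delta)\le O_{k,\Delta}\left((\log n)^{2^{2k-1}}\right),
\]
and they posed the following problem.

\begin{problem}[{\cite[Problem 6.2]{FHW}}]\label{prob:main}
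For fixed $k$ and $\Delta$, how fast does $\log\ro k(n,\Delta)$ grow?
\end{problem}

Both bounds were recently improved through work on ordered Ramsey numbers. A construction of Li \cite{Li} gives
\begin{equation}\label{eq:Li}
\log\ro k(n,3)=\Omega_k\left(\frac{(\log n)^k}{(\log\log n)^{k-1}}\right)\qquad\text{for all }k\ge2.
\end{equation}
On the other side, a theorem of Balko and Grinerov\'a \cite{BG}, inserted into the reduction in \cite{FHW} to ordered Ramsey numbers with $2k$ colors, gives $\log\ro k(n,\Delta)=O_{k,\Delta}((\log n)^{2k})$. Our main result shows that the correct exponent in Problem~\ref{prob:main} is $k$. The upper bound only needs the in-degrees to be bounded.

\begin{thm}\label{thm:degree}
Let $k\ge2$ and $d\ge1$. If $H$ is an acyclic digraph with $n\ge4$ vertices and maximum in-degree at most $d$, then
\[
\log\ro k(H)\le(\log n)^k\cdot2^{O_{k,d}(\sqrt{\log\log n})}.
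\]
Consequently, $\log\ro k(n,\Delta)=(\log n)^{k+o(1)}$ for all fixed $k\ge2$ and $\Delta\ge3$.
\end{thm}

We also find the exponent under the hypothesis that Burr and Erd\H os originally considered, bounded degeneracy. It is larger by exactly one.

\begin{thm}\label{thm:degenerate}
Let $k\ge2$ and $d\ge1$. Every $d$-degenerate acyclic digraph $H$ with $n\ge4$ vertices satisfies
\[
\log\ro k(H)=O_{k,d}\left((\log n)^{k+1}\right).
\]
Conversely, for all large $n$ there is a $3$-degenerate acyclic digraph $H$ with $n$ vertices and
\[
\log\ro k(H)=\Omega_k\left(\frac{(\log n)^{k+1}}{(\log\log n)^k}\right).
\]
\end{thm}

The one-color version of Theorem~\ref{thm:degenerate} is known. There the upper bound follows from \cite{CFLS,FHW}, and the lower bound is due to Brada\v c, Morawski, Sudakov, and Wigderson \cite{BMSW}.

The same proofs apply to the \emph{directed Ramsey number} $\rd k(H)$, in whose definition the tournament is replaced by the complete digraph, which has both edges between every two vertices.

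\begin{thm}\label{thm:directed}
Fix $k\ge2$ and $d,\Delta\ge3$. The maximum of $\log\rd k(H)$ over $d$-degenerate acyclic digraphs with $n$ vertices is $(\log n)^{\lfloor k/2\rfloor+1+o(1)}$. Its maximum over acyclic digraphs with $n$ vertices and maximum degree at most $\Delta$ lies between $(\log n)^{\lfloor k/2\rfloor-o(1)}$ and $(\log n)^{\lceil k/2\rceil+o(1)}$, and so equals $(\log n)^{k/2+o(1)}$ when $k$ is even.
\end{thm}

To prove the upper bounds, we look for two large vertex sets between which more and more colors are almost absent. Each color has to be removed in two directions, and the reduction to ordered Ramsey numbers pays a factor of $\log n$ for each of these $2k$ removals. We show that one direction of every color can be removed for a single such factor, which gives the exponent $k+1$. By Theorem~\ref{thm:degenerate}, no argument that uses only the degeneracy of $H$ can go further. The last factor is saved by the next theorem, which removes both directions of one color for essentially the price of one.

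\begin{thm}\label{thm:pair}
For every $d\ge1$ there is $a>0$ such that the following holds. Let $H$ be an acyclic digraph with $n\ge4$ vertices and maximum in-degree at most $d$, let $L\ge\log n$, and put $\Lambda=L\cdot2^{a\sqrt{\log L}}$. Every $H$-free digraph on $N\ge2^\Lambda$ vertices contains disjoint sets $X,Y$ of size at least $2^{-\Lambda}N$ with at most $2^{-L}|X||Y|$ edges between them, counting both directions.
\end{thm}

In other words, if a large undirected graph has no large sparse pair of sets, then every orientation of it contains $H$. The proof works with a fixed tournament $Q$, depending only on $d$, such that any digraph with many copies of $Q$ contains $H$. We first show that a semicomplete digraph with few copies of $Q$ has a large, nearly acyclic subset. We then need to pass from semicomplete digraphs to a single color class, which may be very sparse. Such a passage cannot be taken for granted: Hajebi \cite{Hajebi} recently showed that the Erd\H os--Hajnal conjecture for tournaments becomes false for general host digraphs. We prove that a digraph with no large sparse pair and few copies of $Q$ is contained in a semicomplete digraph that still has few copies of $Q$.

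Section~\ref{sec:blockades} contains two basic lemmas. Section~\ref{sec:semicomplete} treats semicomplete digraphs, and Section~\ref{sec:general} deduces Theorem~\ref{thm:pair}. Theorems~\ref{thm:degree}, \ref{thm:degenerate}, and \ref{thm:directed} are proved in Section~\ref{sec:colors}, and Section~\ref{sec:concluding} lists some open problems.

\paragraph{Notation and terminology.}
Digraphs have no loops, but they may have anti-parallel edges. A digraph with no such edges is an \emph{oriented graph}, and a digraph is \emph{semicomplete} if any two distinct vertices are joined by at least one edge. We identify a digraph $D$ on a set $V$ with a subset of $V\times V$, and write $D\rev$ for its reverse. For $X,Y\subseteq V$, not necessarily disjoint, let $e_D(X,Y)=|D\cap(X\times Y)|$ and $d_D(X,Y)=e_D(X,Y)/(|X||Y|)$. We write $\hom(Q,D)$ for the number of maps $V(Q)\to V$ that send edges to edges. Copies need not be induced, and logarithms are binary.

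\section{Blockades}\label{sec:blockades}

We begin with a counting version of the usual greedy embedding lemma; compare \cite[Lemma 3.2]{FHW}.

\begin{lem}\label{lem:greedy}
Let $H$ be a $d$-degenerate oriented graph with $n$ vertices, let $0<\eps\le1$, and put $\sigma=\eps^d/(2n)$. Let $(V_u)_{u\in V(H)}$ be disjoint nonempty vertex sets in a digraph $D$. Suppose that $d_D(A,B)\ge\eps$ whenever $u\to v$ in $H$ and $A\subseteq V_u$, $B\subseteq V_v$ satisfy $|A|\ge\sigma|V_u|$, $|B|\ge\sigma|V_v|$. Then there are at least $\prod_u(\eps^d|V_u|/2)$ embeddings of $H$ in $D$. In particular, there is at least one.
\end{lem}

\begin{proof}
Embed the vertices in a $d$-degenerate order. For an unembedded vertex $v$, let $C_v$ be the set of vertices of $V_v$ that are joined in the correct direction to the images of all embedded neighbors of $v$. We maintain that $|C_v|\ge\eps^t|V_v|$, where $t\le d$ is the number of these neighbors.

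Suppose that $u$ is next and that $v$ is a later neighbor of $u$. By hypothesis, fewer than $\sigma|V_u|\le|C_u|/(2n)$ vertices of $C_u$ are correctly joined to fewer than $\eps|C_v|$ vertices of $C_v$. Hence at least $|C_u|/2\ge\eps^d|V_u|/2$ choices for the image of $u$ preserve the invariant.
\end{proof}

The following structures appear throughout the paper. The name is borrowed from work on the Erd\H os--Hajnal conjecture \cite{BNSS,NSS5,NSS6}.

\begin{defn}
An \emph{$(m,\eps)$-blockade} in a digraph $D$ is a sequence $X_1,\dots,X_m$ of disjoint nonempty vertex sets, called \emph{blocks}, such that $d_D(X_j,X_i)\le\eps$ for all $i<j$. Its \emph{size} is $\min_i|X_i|$.

Let $\mathcal F$ be a family of digraphs on a common vertex set, and let $w\ge1$. We say that $\mathcal F$ is \emph{$(m,\eps,\Lambda)$-splittable above $w$} if every vertex set $U$ with $|U|\ge2^\Lambda w$ contains an $(m,\eps)$-blockade of size at least $2^{-\Lambda}|U|$ in some member of $\mathcal F$. A single digraph is treated as a family with one member.
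\end{defn}

Splittability is preserved if we decrease $m$, increase $\eps$ or $\Lambda$, or enlarge $\mathcal F$. Short blockades can be iterated into long ones by a depth-first cleaning argument like that of \cite[Lemma 3.9]{FHW}. What matters is that the loss in density does not depend on $\Lambda$.

\begin{lem}\label{lem:iterate}
Let $m\ge2$ and $r\ge1$ be integers. If $\mathcal F$ is $(m,\eps,\Lambda)$-splittable above $w$, then it is $(m^r,\,m^{5r}\eps,\,|\mathcal F|r(\Lambda+2))$-splittable above $w$.
\end{lem}

\begin{proof}
Put $\theta=m^{5r}\eps\ge8m^{r+1}\eps$. Take integers $0\le r_F\le r$ for $F\in\mathcal F$, with sum $R$. We prove by induction on $R$ that every $U$ with $|U|\ge2^{R(\Lambda+2)}w$ contains, for some $F\in\mathcal F$, an $(m^{r_F},\theta)$-blockade in $F$ of size at least $2^{-R(\Lambda+2)}|U|$. The lemma is the case in which all $r_F$ equal $r$.

If some $r_F$ is zero, the single block $U$ suffices. Otherwise, take an $(m,\eps)$-blockade $X_1,\dots,X_m\subseteq U$ in some $F\in\mathcal F$, of size at least $2^{-\Lambda}|U|$. Let $X_j'$ consist of the vertices of $X_j$ that have at most $2m\eps|X_i|$ out-neighbors in $X_i$ for each $i<j$. By Markov's inequality, $|X_j'|\ge|X_j|/2$.

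For $i=m,m-1,\dots,1$ in turn, we look for an $(m^{r_F-1},\theta)$-blockade in $F$ inside $X_i'$. When we reach $i$, at most $m^r$ blocks $Y$ have been found, and each satisfies $d_F(Y,X_i)\le2m\eps$. For each of them, at most a $2m\eps/\theta\le1/(4m^r)$ fraction of the vertices of $X_i$ have more than $\theta|Y|$ in-neighbors in $Y$. Delete all such vertices from $X_i'$. At least $|X_i|/4\ge2^{-(\Lambda+2)}|U|$ vertices remain, and we apply the induction hypothesis to them with $r_F$ decreased by one. If it returns a blockade for a member other than $F$, we are done. If this never happens, the $m$ blockades found together form an $(m^{r_F},\theta)$-blockade in $F$ of the required size.
\end{proof}

\section{Semicomplete digraphs}\label{sec:semicomplete}

Given a digraph and a linear order $\prec$ on its vertices, the \emph{backedge graph} is the ordered graph in which $u\prec v$ are adjacent when $v\to u$. Call an ordered graph \emph{transitive} if $u_1u_3$ is an edge whenever $u_1\prec u_2\prec u_3$ and $u_1u_2,u_2u_3$ are edges. Following \cite{CKLST}, a \emph{poset tournament} is a tournament whose backedge graph is transitive for some order. This section is devoted to the following result.

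\begin{thm}\label{thm:semicomplete}
For every poset tournament $Q$ on $q$ vertices there is $a_0>0$ such that the following holds. If $T$ is semicomplete, $w\ge1$, and $\hom(Q,T)<w^q$, then $T$ is $(2^L,\,2^{-L},\,L\cdot2^{a_0\sqrt{\log L}})$-splittable above $w$ for every integer $L\ge2$.
\end{thm}

Lemmas~\ref{lem:greedy} and \ref{lem:iterate} alone would give $O(L^2)$ as the last parameter. To improve on this we use a bootstrapping scheme modeled on that of Nguyen, Scott, and Seymour \cite{NSS5}, in which a long blockade is repeatedly traded for a shorter but far sparser one. The trade is Lemma~\ref{lem:sharpen}, and the first subsection prepares for it.

\subsection{Graphs on the Boolean lattice}

A \emph{$t$-system} in $[M]$ is a sequence $(A_1,\dots,A_t)$ of disjoint nonempty subsets of $[M]$ with $\min A_1<\dots<\min A_t$. We need the Graham--Rothschild theorem for a one-letter alphabet.

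\begin{thm}[\cite{GR}]\label{thm:GR}
For all $M'\ge t\ge1$ there is $M$ such that, for every $2$-coloring of the $t$-systems in $[M]$, there is an $M'$-system $(E_1,\dots,E_{M'})$ in $[M]$ for which all $t$-systems made of unions of the sets $E_i$ have the same color.
\end{thm}

Gishboliner and Li \cite{GL} recently used a canonization theorem to find ordered graphs in inclusion graphs. In the next lemma, most of the adjacencies are not under our control, and we have to succeed however they are chosen.

\begin{lem}\label{lem:lattice}
For every $q$ there is $M$ such that the following holds. Let $\Gamma$ be an ordered graph whose vertices are the nonempty subsets of $[M]$, in an arbitrary order $\prec$. Suppose that two distinct sets are adjacent if one contains the other, and nonadjacent if they are disjoint. Then $\Gamma$ contains every transitive ordered graph $P$ on $[q]$ as an induced ordered subgraph.
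\end{lem}

\begin{proof}
For a system $(E_1,\dots,E_{M'})$, the map $I\mapsto\bigcup_{i\in I}E_i$ preserves unions, inclusion, disjointness, and the relative order of minima. So after two applications of Theorem~\ref{thm:GR}, we may assume that the ground set is $[2q+q^2]$ and that
\begin{enumerate}
\item[(i)] either $A\prec B$ for all $2$-systems $(A,B)$, or $B\prec A$ for all of them;
\item[(ii)] either $A\cup C$ is adjacent to $B\cup C$ for all $3$-systems $(A,B,C)$, or this holds for none of them.
\end{enumerate}
Reversing the order of a transitive ordered graph leaves it transitive. Thus, reversing both $\prec$ and $P$ if necessary, we may assume the first alternative in (i). We now define sets $X_1,\dots,X_q$ with $\min X_i=2i$.

Suppose that the first alternative in (ii) holds. Label the edges of $P$ by distinct integers in $(2q,2q+q^2]$, and let $X_i$ consist of $2i$ and the labels of the edges at $i$. Let $i<j$. If $ij\notin E(P)$, then $X_i$ and $X_j$ are disjoint, and so nonadjacent. If $ij\in E(P)$, then
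\begin{equation}\label{eq:system}
(X_i\setminus X_j,\ X_j\setminus X_i,\ X_i\cap X_j)
\end{equation}
is a $3$-system, so $X_i$ and $X_j$ are adjacent.

Suppose instead that the second alternative in (ii) holds. Let $X_i=\{2i\}\cup\{2j:j>i,\ ij\in E(P)\}$, and again let $i<j$. If $ij\in E(P)$, then $X_j\subsetneq X_i$ by transitivity, so the two sets are adjacent. If $ij\notin E(P)$, then $2j\notin X_i$. Hence the two sets are disjoint or \eqref{eq:system} is a $3$-system, and either way they are nonadjacent.

In both cases $(X_i,\{2i+1\})$ and $(\{2i+1\},X_{i+1})$ are $2$-systems for $i<q$. By (i), $X_1\prec\dots\prec X_q$, so these sets induce a copy of $P$.
\end{proof}

\subsection{Sharpening a blockade}

The point of the next lemma is that $x$ may be much smaller than $m^{-K}$.

\begin{lem}\label{lem:sharpen}
For every poset tournament $Q$ on $q$ vertices there is an integer $K\ge2$ such that the following holds. Let $T$ be semicomplete with $\hom(Q,T)<w^q$, where $w\ge1$. Let $m\ge2$ be an integer and let $0<x\le1/m$. If $T$ has an $(m^K,m^{-K})$-blockade of size $s\ge x^{-K}w$, then the union of its blocks contains an $(m,x)$-blockade of size at least $x^Ks$.
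\end{lem}

\begin{proof}
Take $M$ from Lemma~\ref{lem:lattice}, put $J=2^M-1$, and let $K$ be sufficiently large in terms of $J$. Write $y=m^{-K}$ and $b_j=x^{7(j-1)}s$. For $1\le j\le J+1$ we have
\begin{equation}\label{eq:b}
b_j\ge x^{7J}s\ge m^{K-7J}w.
\end{equation}
Suppose that the desired $(m,x)$-blockade does not exist. We will find too many copies of $Q$.

Choose $s$ vertices uniformly at random from each of the $1/y$ blocks. Let $\Omega$ be the set of chosen vertices, ordered block by block, and let $G$ be the backedge graph of $T[\Omega]$. The expected number of edges of $G$ is at most $\binom{1/y}2ys^2+\frac1y\binom s2\le y|\Omega|^2$, and we fix a choice with at most this many. From now on, adjacency refers to $G$. The set $V_1$ of vertices of degree at most $4y|\Omega|$ has size at least $|\Omega|/2$.

\begin{claim}
For every $j\in[J]$ and every $U\subseteq\Omega$ with $|U|\ge b_j$, there is a set $W=W_j(U)\subseteq U$ with $|W|\ge b_j/2$ and the following property. For every $B\subseteq U$ with $|B|\ge b_j$, at least $m^{-3}|W|$ vertices of $W$ have at least $b_{j+1}$ neighbors in $B$.
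\end{claim}

Let $b=\lceil b_j\rceil$. Call a sequence $B_1,\dots,B_r$ of subsets of $U$, not necessarily disjoint, \emph{admissible} if $(1-\frac r{2m})b\le|B_i|\le b$ for all $i$, and every vertex of $B_i$ has fewer than $b_{j+1}$ neighbors in $B_{i'}$ whenever $i<i'$. One exists for $r=1$. Take one with $r\le m$ as large as possible.

Suppose first that $r=m$. Put $h=\lfloor b/(2m)\rfloor\ge b/(4m)$, so that $|B_i|\ge mh$ for all $i$. Repeat the following step $m$ times. Take the shortest initial segment of what remains of $\Omega$ that contains $h$ vertices of some $B_i$ not yet used, make these $h$ vertices a block, mark $B_i$ as used, and discard the segment. Each step discards at most $h$ vertices of each unused set, so all $m$ steps can be carried out. Every edge of $T$ from a later block to an earlier one gives an edge of $G$, and $G$ has at most $bb_{j+1}\le x^7b^2\le16m^2x^7h^2\le xh^2$ edges between any two blocks. We have found an $(m,x)$-blockade of size $h\ge x^{7J+3}s\ge x^Ks$, a contradiction.

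Thus $r<m$. Let $W=B_1\cup\dots\cup B_r$, so that $b/2\le|W|\le mb$. Given $B$, choose $B'\subseteq B$ with $|B'|=b$. If at most $b/(2m)$ vertices of $W$ had at least $b_{j+1}$ neighbors in $B'$, we could delete them from $B_1,\dots,B_r$ and append $B'$, obtaining a longer admissible sequence. So there are more than $b/(2m)\ge m^{-3}|W|$ such vertices, which proves the claim.

\medskip
List the nonempty subsets of $[M]$ as $S_1,\dots,S_J$ in order of nondecreasing size. We define \emph{deterministic} sets $V_1\supseteq\dots\supseteq V_{J+1}$ and \emph{random} vertices $p_1,\dots,p_J$, which are allowed to be undefined. At step $j$, suppose that $p_i$ is defined for every $i$ with $S_i\subsetneq S_j$, and that the set $U_j$ of common neighbors of these vertices in $V_j$ has size at least $b_j$. (If $|S_j|=1$, then $U_j=V_j$.) In this case choose $p_j$ uniformly from $W_j(U_j)$, using a fresh random seed $\xi_j$. Otherwise leave $p_j$ undefined. Then put
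\[
V_{j+1}=\{v\in V_j:\Pr[p_j\text{ is defined and adjacent to }v]\le\sqrt y\}.
\]
Since $p_j\in V_1$ whenever it is defined, these probabilities sum to at most $4y|\Omega|$. Hence $|V_j\setminus V_{j+1}|\le4\sqrt y|\Omega|$, and so $|V_{J+1}|\ge|\Omega|/4\ge b_1$.

For $0\le j\le J$, let $\mathcal E_j$ be the event that $p_1,\dots,p_j$ are all defined and have at least $b_{j+1}$ common neighbors in $V_{J+1}$. The event $\mathcal E_0$ always holds. If $\mathcal E_{j-1}$ holds, then the set $B$ of common neighbors of $p_1,\dots,p_{j-1}$ in $V_{J+1}$ is a subset of $U_j$ of size at least $b_j$. The claim then shows that $\mathcal E_j$ holds with conditional probability at least $m^{-3}$. Therefore $\Pr[\mathcal E_J]\ge m^{-3J}$.

By induction, $p_j$ is a function of the seeds $\xi_i$ with $S_i\subseteq S_j$. So if $i<j$ and $S_i\cap S_j=\varnothing$, then $p_i$ and $p_j$ are independent. As $p_j$ only takes values in $V_j\subseteq V_{i+1}$, the probability that they are defined and adjacent is at most $\sqrt y$. Also, for any $i<j$, the probability that they are defined and equal is at most $2/b_j$, which is at most $\sqrt y$ by \eqref{eq:b}. Thus, with probability at least
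\[
m^{-3J}-J^2m^{-K/2}\ge m^{-3J}/2,
\]
the vertices $p_1,\dots,p_J$ are defined and distinct, and $p_i,p_j$ are nonadjacent whenever $S_i,S_j$ are disjoint. By construction, they are adjacent whenever $S_i\subsetneq S_j$.

On this event, Lemma~\ref{lem:lattice} shows that some $q$ of the $p_j$ induce in $G$ an ordered copy of the transitive backedge graph of $Q$. They span a copy of $Q$ in $T$, because an adjacent pair carries a backward edge and, $T$ being semicomplete, a nonadjacent pair carries a forward edge. On the other hand, any $q$ specified variables $p_j$ take $q$ specified values with probability at most $(2/b_J)^q$. A union bound and \eqref{eq:b} give
\[
m^{-3J}/2\le J^q\hom(Q,T)(2/b_J)^q<(2Jm^{7J-K})^q,
\]
which is false for $K$ large.
\end{proof}

\subsection{Bootstrapping}

\begin{proof}[Proof of Theorem~\ref{thm:semicomplete}]
All splittability in this proof is above $w$. Take $K$ from Lemma~\ref{lem:sharpen}, and say that $g$ \emph{suffices for} $L$ if $T$ is $(2^L,2^{-L},gL)$-splittable.

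We first show that some $g_0=O_Q(1)$ suffices for $K$. Let $\eps=2^{-6K}$ and $|U|\ge4q^2\eps^{-q}w$, and take $q$ disjoint subsets of $U$ of size at least $|U|/(2q)$. If the hypothesis of Lemma~\ref{lem:greedy} held for $Q$ on these sets, with $d=q$, we would have $\hom(Q,T)\ge(\eps^q|U|/(4q))^q\ge w^q$. So it fails, and $U$ contains a $(2,\eps)$-blockade of size at least $\eps^q|U|/(4q^2)$. Now apply Lemma~\ref{lem:iterate} with $r=K$.

Next, suppose that $g$ suffices for a multiple $L$ of $K$, and let $R$ be a positive integer. Put $m=2^{L/K}$ and $x=2^{-6RL}$. By Lemma~\ref{lem:sharpen}, $T$ is $(m,x,gL+6KRL)$-splittable. We apply Lemma~\ref{lem:iterate} with $r=KR$. Since $m^r=2^{RL}$, $m^{5r}x=2^{-RL}$, and
\[
KR(gL+6KRL+2)\le(Kg+7K^2R)RL,
\]
we find that $Kg+7K^2R$ suffices for $RL$. By induction, $K^i(g_0+7K^2R)$ suffices for $KR^i$ for every $i\ge0$.

Given any $L\ge2$, take $i=\lceil\sqrt{\log L}\rceil$ and $R=2^i$. Then $L\le KR^i\le L\cdot2^{O_Q(i)}$ and $K^i(g_0+7K^2R)=2^{O_Q(i)}$, and the theorem follows by monotonicity.
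\end{proof}

\section{General host digraphs}\label{sec:general}

In this section we prove Theorem~\ref{thm:pair}. The first subsection shows that an $H$-free digraph has few copies of a suitable poset tournament, and the second extends it to a semicomplete digraph with the same property.

\subsection{Closed tournaments}

Say that a tournament is \emph{$d$-closed} if every set of at most $d$ vertices has a common out-neighbor. The next lemma is, up to reversing the edges, the known fact that poset tournaments can have large domination number \cite{CKLST}. We include the short proof.

\begin{lem}\label{lem:closed}
For every $d\ge1$ there is a $d$-closed poset tournament.
\end{lem}

\begin{proof}
The vertices are the subsets of $[(d+1)^{d+1}]$ of sizes $(d+1)^i$ for $0\le i\le d$, ordered by nonincreasing size. Let $S\to S'$ if $S\subsetneq S'$, and orient all other pairs forward. The backedge graph is transitive.

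Given at most $d$ vertices, choose $i$ so that none of them has size $(d+1)^i$, and choose an element $z$ that lies in none of them. The given vertices of size less than $(d+1)^i$ cover fewer than $(d+1)^i$ elements, so some set $S$ of size $(d+1)^i$ contains all of them and also $z$. These vertices send edges to $S$. So do the remaining given vertices, since they precede $S$ and do not contain it.
\end{proof}

The following lemma is proved by dependent random choice \cite{FS}. A similar count of bad configurations is used for cliques by Dragani\'c and Sudakov \cite{DS}.

\begin{lem}\label{lem:robust}
Let $Q$ be a $d$-closed tournament on $q$ vertices, and put $t=d+1$. Let $D$ be a digraph on $N$ vertices with $\hom(Q,D)\ge\beta N^q$, where $\beta>0$ and $N>2qn^t\beta^{-t^q}$. Then $D$ contains every acyclic digraph $H$ with $n$ vertices and maximum in-degree at most $d$.
\end{lem}

\begin{proof}
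For each $i\in V(Q)$, independently choose a uniformly random $t$-tuple $\mathbf z_i$ of vertices of $D$. Let $A_i$ be the set of vertices that send an edge to every entry of $\mathbf z_j$, for every $j$ with $i\to j$ in $Q$. Note that $A_i$ does not depend on $\mathbf z_i$. Let $\mathcal A$ be the event that, for every $i$, all entries of $\mathbf z_i$ lie in $A_i$. Its probability is the homomorphism density in $D$ of the blowup of $Q$ with parts of size $t$. Applying Jensen's inequality once for each vertex of $Q$ gives $\Pr[\mathcal A]\ge\beta^{t^q}$.

For a set $Z$ of at most $d$ vertices of $D$, let $A_i(Z)$ be the set of common out-neighbors of $Z$ in $A_i$. The probability that $A_i(Z)$ has fewer than $n$ vertices and yet contains all entries of $\mathbf z_i$ is at most $(n/N)^t$. There are at most $2qN^d$ pairs $(i,Z)$, and $2qN^d(n/N)^t<\beta^{t^q}$. So we can fix an outcome in $\mathcal A$ for which this happens for no pair $(i,Z)$.

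Embed $H$ in an order in which all edges point forward, giving each vertex $u$ a label $i(u)\in V(Q)$ and an image in $A_{i(u)}$. When we reach $u$, let $Z$ be the set of images of its in-neighbors, and let $i(u)$ be a common out-neighbor in $Q$ of their labels. Then $A_{i(u)}(Z)$ contains all entries of $\mathbf z_{i(u)}$, so it has at least $n$ vertices. Map $u$ to an unused one.
\end{proof}

\subsection{Semicomplete models}

A \emph{rectangle} is a set of the form $X\times Y$, where $X$ and $Y$ are vertex sets that may overlap. Call a digraph $D$ on $N$ vertices \emph{weakly $(\rho,\eps)$-dense} if
\[
e_D(X,Y)+e_D(Y,X)\ge\eps|X||Y|\qquad\text{whenever }|X||Y|\ge\rho N^2.
\]
This condition puts no constraint on the directions of the edges. We show that such a digraph can be modeled by a semicomplete one, in the spirit of the dense model theorem of Green and Tao \cite{GT}. No pseudorandom majorant is available here, and we start with a model that is valid at only one scale.

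\begin{lem}\label{lem:onescale}
Let $0<\gamma,\eps\le1$ and $x=\eps\gamma^3/2$, and let $D$ be a weakly $(\gamma^3,\eps)$-dense digraph on $N$ vertices. There is a semicomplete digraph $T\supseteq D$ on the same vertex set such that every rectangle containing at least $3\gamma N^2$ edges of $T$ contains at least $xN^2$ edges of $D$.
\end{lem}

\begin{proof}
Call a rectangle \emph{light} if it contains fewer than $xN^2$ edges of $D$. For as long as possible, choose light rectangles $R_1,R_2,\dots$, each containing at least $\gamma N^2$ pairs that lie in no earlier one. We choose at most $1/\gamma$ rectangles. Let $Z$ be their union.

For all $i$ and $j$, the set $R_i\cap R_j\rev$ is a rectangle, and both it and its reverse are light. By weak density it has fewer than $\gamma^3N^2$ pairs. Hence $|Z\cap Z\rev|\le\gamma N^2$.

Let $T$ consist of the ordered pairs of distinct vertices that lie in $D$, or outside $Z$, or in $Z\cap Z\rev$. Then $T$ is semicomplete. A light rectangle has fewer than $\gamma N^2$ pairs outside $Z$, so it contains fewer than $(x+2\gamma)N^2\le3\gamma N^2$ edges of $T$.
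\end{proof}

Suppose that $T$ has many copies of $Q$. Lemma~\ref{lem:onescale} lets us move one edge of $Q$ from $T$ into $D$, but the number of copies then falls below the range in which the lemma says anything. Each edge of $Q$ therefore needs its own scale, and the models at different scales may disagree. We reconcile them by a majority vote.

\begin{lem}\label{lem:model}
For every tournament $Q$ on $q\ge2$ vertices there is $C\ge1$ such that the following holds for all $0<\beta\le1/2$. If $D$ is a weakly $(\beta^C,\beta)$-dense digraph on $N$ vertices with $\hom(Q,D)<\beta^CN^q$, then there is a semicomplete digraph $T\supseteq D$ on the same vertex set with $\hom(Q,T)<\beta N^q$.
\end{lem}

\begin{proof}
Let $h=\binom q2$ and $\alpha_1=\beta/(2h)^h$. For $1\le j\le2h$, define
\[
\gamma_j=\alpha_j/6,\qquad x_j=\beta\gamma_j^3/2,\qquad\alpha_{j+1}=\alpha_jx_j/2.
\]
Each of these numbers is a constant times a power of $\beta$. So there is $C$, depending only on $q$, such that $\alpha_{2h+1}$ and all the $\gamma_j^3$ are at least $\beta^C$. Let $T_j$ be given by Lemma~\ref{lem:onescale} with parameters $\gamma_j$ and $\beta$, and let $T$ consist of the pairs that lie in at least $h$ of $T_1,\dots,T_{2h}$. Then $T$ contains $D$. It is semicomplete, because for $u\ne v$ each $T_j$ contains $(u,v)$ or $(v,u)$.

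Suppose that $\hom(Q,T)\ge\beta N^q$. For each homomorphism $Q\to T$, we can greedily choose an injection $\iota:E(Q)\to[2h]$ such that every edge $f$ is mapped into $T_{\iota(f)}$. Some $\iota$ is chosen for at least $\alpha_1N^q$ homomorphisms, and we fix it. Let $\Phi_j$ be the set of maps $V(Q)\to V(D)$ that send each edge $f$ into $D$ if $\iota(f)<j$, and into $T_{\iota(f)}$ otherwise. We show by induction that $|\Phi_j|\ge\alpha_jN^q$. This holds for $j=1$.

If $j$ is not a value of $\iota$, then $\Phi_{j+1}=\Phi_j$. Otherwise, let $u\to v$ be the unique edge with $\iota(u\to v)=j$. Once the images of the other $q-2$ vertices are fixed, the conditions on all other edges say exactly that the pair of images of $(u,v)$ lies in a certain rectangle, possibly empty. On average, this rectangle contains at least $\alpha_jN^2$ edges of $T_j$. So for at least $\alpha_jN^{q-2}/2$ choices of the other images, it contains at least $\alpha_jN^2/2=3\gamma_jN^2$ edges of $T_j$, and hence at least $x_jN^2$ edges of $D$. This gives $|\Phi_{j+1}|\ge\alpha_{j+1}N^q$.

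It follows that $\hom(Q,D)=|\Phi_{2h+1}|\ge\beta^CN^q$, a contradiction.
\end{proof}

\subsection{Finding a sparse pair}

\begin{proof}[Proof of Theorem~\ref{thm:pair}]
Let $Q$ be a $d$-closed poset tournament, say on $q\ge3$ vertices, and take $a_0$ and $C$ from Theorem~\ref{thm:semicomplete} and Lemma~\ref{lem:model}. Put
\[
\eps=\frac{2^{-L}}{20},\qquad\sigma=\frac{\eps^d}{2n},\qquad L'=\left\lceil\log\frac1{\eps\sigma^2}\right\rceil,\qquad\Lambda'=L'\cdot2^{a_0\sqrt{\log L'}},\qquad\beta=2^{-q\Lambda'}.
\]
Then $2^{L'}\ge n$ and $\beta\le\eps$. Since $L\ge\log n\ge2$, we have $L'=O_d(L)$. So if $a$ is large enough in terms of $d$, then, with $t=d+1$,
\begin{equation}\label{eq:Lambda}
2^\Lambda>3qn^t\beta^{-Ct^q}.
\end{equation}
Let $D$ be an $H$-free digraph on $N\ge2^\Lambda$ vertices, and suppose that the required pair does not exist.

We claim that $D$ is weakly $(\beta^C,2\eps)$-dense. If $|X||Y|\ge\beta^CN^2$, then by \eqref{eq:Lambda} both sets have size at least $3\cdot2^{-\Lambda}N\ge3$. Dividing $X\cap Y$ as evenly as possible gives disjoint sets $X'\subseteq X$ and $Y'\subseteq Y$ with $|X'|\ge|X|/3$ and $|Y'|\ge|Y|/3$. By assumption, there are more than $2^{-L}|X||Y|/9\ge2\eps|X||Y|$ edges between them, which proves the claim.

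By Lemma~\ref{lem:robust} and \eqref{eq:Lambda}, $\hom(Q,D)<\beta^CN^q$. Lemma~\ref{lem:model} now provides a semicomplete $T\supseteq D$ with $\hom(Q,T)<\beta N^q=w^q$, where $w=2^{-\Lambda'}N\ge1$. By Theorem~\ref{thm:semicomplete}, $T$ has an $(n,2^{-L'})$-blockade $X_1,\dots,X_n$ of size at least $w$. Since $D\subseteq T$, this is also an $(n,2^{-L'})$-blockade in $D$.

Let $i<j$, and let $A\subseteq X_i$ and $B\subseteq X_j$ satisfy $|A|\ge\sigma|X_i|$ and $|B|\ge\sigma|X_j|$. Then $d_D(B,A)\le2^{-L'}\sigma^{-2}\le\eps$. Also $|A||B|\ge\sigma^2w^2\ge2^{-3\Lambda'}N^2\ge\beta^CN^2$, so weak density gives $d_D(A,B)\ge\eps$. Order the vertices of $H$ so that all edges point forward, and assign $X_i$ to the $i$th vertex. This order shows that $H$ is $d$-degenerate, so Lemma~\ref{lem:greedy} embeds $H$ in $D$, a contradiction.
\end{proof}

\section{Multiple colors}\label{sec:colors}

\subsection{The upper bounds}

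In this subsection, $H$ is a $d$-degenerate acyclic digraph with $n\ge4$ vertices, all host digraphs share one vertex set, and all splittability is above $1$. The next lemma gives two ways of adding a color class to a splittable family. If we do not mind in which direction the new class is sparse, then a proper coloring of $H$ lets us work with boundedly many blocks, and $\Lambda$ grows by only a constant factor. Prescribing the direction requires $n$ blocks and costs a factor of $\log n$.

\begin{lem}\label{lem:add}
There is $c=c(d)\ge1$ such that the following holds. Let $0<\eps\le1/n$ and $\Lambda\ge\log(1/\eps)$, and let $\mathcal F$ be a $(2,\eps^c,\Lambda)$-splittable family of at most $f$ digraphs.
\begin{enumerate}
\item[(a)] If $\mathcal F$ is closed under reversal and $D$ is $H$-free, then $\{F\cup D:F\in\mathcal F\}$ is $(2,\eps,O_{d,f}(\Lambda))$-splittable.
\item[(b)] For each $F\in\mathcal F$, let $D_F$ be an $H$-free digraph or the reverse of one. Then $\{F\cup D_F:F\in\mathcal F\}$ is $(2,\eps,O_{d,f}(\Lambda\log n))$-splittable.
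\end{enumerate}
\end{lem}

\begin{proof}
Let $r=\lceil\log(d+1)\rceil$ in (a), and $r=\lceil\log n\rceil$ in (b). Put $\sigma=(\eps/2)^d/(2n)$ and
\[
\Lambda^*=fr(\Lambda+2)+\log(2n/\sigma)=O_{d,f}(r\Lambda).
\]
Since $4\le n\le1/\eps$, we can choose $c=c(d)$ so that $2^{5r}\eps^c(2n/\sigma)^2\le\eps/2$ in both cases.

Let $|U|\ge2^{\Lambda^*}$. By Lemma~\ref{lem:iterate}, $U$ contains a $(2^r,2^{5r}\eps^c)$-blockade in some $F\in\mathcal F$, of size at least $2^{-fr(\Lambda+2)}|U|\ge n$. In (a), put $H'=H$, and use a proper $(d+1)$-coloring to assign the vertices of $H'$ to blocks so that adjacent vertices get different blocks. In (b), put $D=D_F$ and choose $H'\in\{H,H\rev\}$ so that $D$ is $H'$-free. As $H'$ is acyclic, we can assign its vertices to distinct blocks so that every edge goes from a later block to an earlier one. In both cases, choose disjoint sets $V_u$ for $u\in V(H')$, where $V_u$ lies in the block assigned to $u$ and takes up at least a $1/(2n)$ fraction of it.

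Since $D$ is $H'$-free, Lemma~\ref{lem:greedy} gives an edge $u\to v$ of $H'$ and sets $A\subseteq V_u$, $B\subseteq V_v$ with $d_D(A,B)<\eps/2$. Each of $A$ and $B$ takes up at least a $\sigma/(2n)$ fraction of its block, and so has size at least $2^{-\Lambda^*}|U|$. If the block of $u$ is later than the block of $v$, as it always is in (b), then $d_F(A,B)\le\eps/2$ by the choice of $c$. Hence $B,A$ is a $(2,\eps)$-blockade in $F\cup D$. Otherwise we are in (a), and in the same way $B,A$ is a $(2,\eps)$-blockade in $F\rev\cup D$, where $F\rev\in\mathcal F$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems~\ref{thm:degree}, \ref{thm:degenerate}, and \ref{thm:directed}]
Let $D_1,\dots,D_k$ be the color classes of a tournament or a complete digraph on $N$ vertices, and suppose that they are all $H$-free. Implicit constants may depend on $k$ and $d$. Take $c$ from Lemma~\ref{lem:add}, and put $\eps_0=n^{-c^{2k}}$. We will apply that lemma at most $2k$ times, each time replacing the current density parameter by its $c$th root, so this parameter never exceeds $1/n$.

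We begin with a $(2,\eps_0,\Lambda_0)$-splittable family $\mathcal F_0$ that is closed under reversal, and with a number $k'$ of colors still to be handled. There are two cases.
\begin{itemize}
\item If $H$ is only known to be $d$-degenerate, let $\mathcal F_0$ consist of the empty digraph. Take $k'=k$ and $\Lambda_0=\log(1/\eps_0)=O(\log n)$.
\item If $H$ has maximum in-degree at most $d$, let $\mathcal F_0=\{D_k\cup D_k\rev\}$ and $k'=k-1$. Theorem~\ref{thm:pair}, applied to the induced subgraphs of $D_k$ with $L=\log(1/\eps_0)$, shows that we may take $\Lambda_0=\log n\cdot2^{O(\sqrt{\log\log n})}$.
\end{itemize}

For $i=1,\dots,k'$ in turn, apply Lemma~\ref{lem:add}(a) with $D=D_i$, and then close the resulting family under reversal. We obtain a family $\mathcal F$ of at most $2^k$ digraphs, whose last splittability parameter is $O(\Lambda_0)$. Each member of $\mathcal F$ contains at least one of $D_i$ and $D_i\rev$ for every $i\le k'$, and contains both when $i>k'$.

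If the host is a tournament, then each member of $\mathcal F$ becomes the complete digraph once we add its missing $D_i$ or $D_i\rev$ for every $i\le k'$. In this case put $h=k'$. If the host is a complete digraph, then $\bigcup_iD_i$ and $\bigcup_iD_i\rev$ are both complete. Each member of $\mathcal F$ is missing at most $\lfloor k'/2\rfloor$ terms from one of these two unions, and in this case we put $h=\lfloor k'/2\rfloor$.

We now add the missing digraphs by $h$ applications of Lemma~\ref{lem:add}(b), adding $D_1$ to any member that is already complete. The result is that the complete digraph on our $N$ vertices is $(2,1/n,\Lambda)$-splittable with $\Lambda=O(\Lambda_0(\log n)^h)$. But a complete digraph has no $(2,1/n)$-blockade, so $N<2^\Lambda$. That is,
\[
\log N=O\left(\Lambda_0(\log n)^h\right).
\]
For tournaments, $h=k$ in the first case and $h=k-1$ in the second. For complete digraphs, $h=\lfloor k/2\rfloor$ and $h=\lceil k/2\rceil-1$, respectively. These are the four claimed bounds.
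\end{proof}

Together with Li's bound \eqref{eq:Li}, this completes the proof of Theorem~\ref{thm:degree}.

\subsection{The lower bounds}

To finish the proof of Theorem~\ref{thm:degenerate}, we combine a digraph from \cite{BMSW} with Li's method \cite{Li} of alternating random thinning and lexicographic powers. Let $H_t$ have vertices $1,\dots,t$ and, for each triple $i<j<l$, a further vertex $v$ with edges $i\to v$, $v\to j$, and $v\to l$. It is acyclic and $3$-degenerate, and it has at most $t^3$ vertices.

Li's method needs a parameter that behaves well under products. In an oriented graph $D$, write $u\Rightarrow v$ if $u=v$ or $u\to v$. Call a sequence $u_1,\dots,u_t$ of distinct vertices \emph{linked} if for all $i<j<l$ there is a \emph{witness} $v$ with $u_i\Rightarrow v$, $v\Rightarrow u_j$, and $v\Rightarrow u_l$. Let $\lambda(D)$ be the length of the longest linked sequence, so that $D$ is $H_t$-free when $\lambda(D)<t$. Let $\tau(D)$ be the order of the largest transitive tournament in $D$.

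The \emph{lexicographic product} $D\cdot D'$ is obtained by replacing each vertex of $D$ by a copy of $D'$, called a \emph{fiber}, and each edge of $D$ by all edges from the first fiber to the second. We write $D^s$ for the $s$-fold product of $D$ with itself.

\begin{lem}\label{lem:product}
For oriented graphs $D$ and $D'$, we have $\lambda(D\cdot D')\le\lambda(D)+\tau(D)\lambda(D')$. Consequently, $\lambda(D^s)\le(\tau(D)+1)^{s-1}\lambda(D)$.
\end{lem}

\begin{proof}
Consider a linked sequence in $D\cdot D'$. Keeping one term from each fiber that it meets and projecting to $D$ gives a linked sequence, so it meets at most $\lambda(D)$ fibers. Since $D$ has no anti-parallel edges, if $u\Rightarrow v\Rightarrow u'$ and $u,u'$ lie in one fiber, then so does $v$. Hence the terms in any one fiber form a linked sequence in $D'$, and there are at most $\lambda(D')$ of them.

Order the fibers that contain at least two terms by the position of their second term. Suppose that $X$ precedes $Y$. Let $u_i,u_j$ be the first two terms in $X$, and let $u_l$ be the second term in $Y$, so that $i<j<l$. A witness for this triple lies in $X$ and sends an edge to $u_l$, so $X\to Y$ in $D$. These fibers thus form a transitive tournament in $D$, and there are at most $\tau(D)$ of them. This proves the first inequality, and the second follows by induction on $s$.
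\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:degenerate}]
We prove the bound for every $k\ge1$. As in \cite{Li}, a \emph{$j$-cover} of a tournament is a sequence $D_1,\dots,D_k$ of spanning subgraphs such that each edge lies in exactly $j$ of them. Note that $D_1^s,\dots,D_k^s$ is then a $j$-cover of the $s$th power of the tournament.

Given a $j$-cover with $j\ge2$ on $N\ge2$ vertices, delete each edge from one of the $j$ subgraphs containing it, chosen uniformly and independently. Let $r=\lceil4k\log N\rceil$. The probability that some $r$ vertices are pairwise adjacent in one of the resulting subgraphs is at most
\[
kN^r(1-1/k)^{\binom r2}\le kN^{-r/2}<1.
\]
So every $j$-cover can be \emph{thinned} to a $(j-1)$-cover in which $\tau(D_i)+1\le5k\log N$ for all $i$.

Let $s=\lfloor\log n/(4(k+1)^2\log\log n)\rfloor$, with $n$ large. By the bound of Erd\H os and Moser \cite{EM}, there is a tournament $R$ on $s^s$ vertices with $\tau(R)\le2s\log s+2$. Start with the $k$-cover of $R$ in which every $D_i$ equals $R$, and take $s$th powers. Then, $k-1$ times, thin the cover and take $s$th powers again. We end with a $1$-cover, that is, a $k$-edge-coloring, of a tournament on $s^{s^{k+1}}$ vertices.

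Each time we take powers, every subgraph in the cover satisfies $\tau(D_i)+1\le5ks^{k+1}\log s\le s^{k+2}$. Initially $\lambda(D_i)\le s^s$, and thinning does not increase $\lambda$. By Lemma~\ref{lem:product}, each final color class satisfies
\[
\lambda(D_i)\le s^s\cdot s^{(k+2)ks}=s^{(k+1)^2s}\le n^{1/4}.
\]
So there is no monochromatic copy of $H_t$ for $t=\lfloor n^{1/3}\rfloor$. Adding isolated vertices to $H_t$ gives a $3$-degenerate acyclic digraph $H$ with $n$ vertices and
\[
\log\ro k(H)\ge s^{k+1}\log s=\Omega_k\left(\frac{(\log n)^{k+1}}{(\log\log n)^k}\right).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorem~\ref{thm:directed}]
We use the connection between the two Ramsey numbers noted in \cite[Section 6]{FHW}. Let $j=\lfloor k/2\rfloor$, and let $H^*$ be the disjoint union of $H$ and $H\rev$. If $D_1,\dots,D_j$ are the $H$-free color classes of a tournament, then these digraphs and their reverses partition the edges of the complete digraph, and none of them contains $H^*$. Hence $\rd k(H^*)\ge\ro j(H)$. The digraph $H^*$ has the same maximum degree and degeneracy as $H$, and twice as many vertices. For bounded degeneracy, we apply the construction above with $j$ colors. For bounded degree, we apply \eqref{eq:Li} if $j\ge2$, and the trivial bound $\rd k(H)\ge n$ if $j=1$.
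\end{proof}

\section{Concluding Remarks}\label{sec:concluding}

Theorem~\ref{thm:degree} determines the exponent in Problem~\ref{prob:main} for $k\ge2$ and $\Delta\ge3$, but not the lower-order factors. The factor $2^{O(\sqrt{\log\log n})}$ comes entirely from the constant $K$ that is lost at each use of Lemma~\ref{lem:sharpen}. Any improvement to Theorem~\ref{thm:semicomplete} would carry over to all numbers of colors.

For complete digraphs with an odd number $k$ of colors, Theorem~\ref{thm:directed} places the bounded-degree exponent between $\lfloor k/2\rfloor$ and $\lceil k/2\rceil$. In particular, we do not decide the conjecture \cite[Conjecture 6.6]{FHW} that $\rd3(H)$ can be super-polynomial. Our proof finds a long blockade cheaply only in a weakly dense digraph, and it is natural to ask whether this hypothesis is needed.

\begin{problem}
Let $H$ be an acyclic digraph with $n$ vertices and bounded degree. Is every $H$-free digraph $(n,1/n,(\log n)^{1+o(1)})$-splittable above $1$?
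\end{problem}

Finally, the exponent for tournaments is $k$ for bounded in-degree and $k+1$ for degeneracy $3$. We do not know what happens for degeneracy $2$.

\begin{problem}
For fixed $k\ge2$, does every $2$-degenerate acyclic digraph $H$ with $n$ vertices satisfy $\log\ro k(H)\le(\log n)^{k+o(1)}$?
\end{problem}

\end{document}
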